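\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\inv}{^{-1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\game}{\mathcal{G}}
\newcommand{\dist}{\operatorname{dist}}

\title{Borel Homomorphisms from Hyperfinite Forests via a Mirror Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Weilacher: if $d>1$ and $H$ is a graph with at most $d(d-1)^l$ vertices and odd girth greater than $2l+1$, then some hyperfinite $d$-regular Borel forest has no Borel homomorphism to $H$. The only outside result used is Borel determinacy, applied to finitely many games. A single rule of these games makes the forest both acyclic and hyperfinite, and it allows one winning strategy to be played against its own mirror image. No auxiliary Borel graph and no Baire category argument is needed.
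\end{abstract}

\maketitle

\section{Introduction}

This note concerns homomorphisms from regular Borel forests to finite graphs. Every forest maps to a single edge, but once the map is required to be Borel, even targets of very large chromatic number can be out of reach. Our purpose is to give a simple proof that this happens already for hyperfinite forests.

\begin{definition}
\
\begin{itemize}
    \item A graph is \textit{Borel} if its vertices form a standard Borel space and adjacency is a Borel relation. A \textit{forest} is an acyclic graph.
    \item A Borel graph is \textit{hyperfinite} if it is the union of an increasing sequence of Borel subgraphs whose connected components are all finite.
    \item A \textit{homomorphism} of graphs is a map on vertices that sends adjacent pairs to adjacent pairs.
    \item The \textit{odd girth} of a graph is the least length of an odd cycle in it, or $\infty$ if there is none.
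\end{itemize}
\end{definition}

Marks \cite{Marks} used Borel determinacy to find $d$-regular Borel forests with no Borel proper $d$-coloring. Conley, Jackson, Marks, Seward, and Tucker-Drob \cite{CJMST} showed that such forests can be hyperfinite, and Brandt et al.\ \cite{hom_graph} later gave a second proof of this. These results concern the target graph $K_d$. Weilacher extended them as follows.

\begin{theorem}[{\cite[Theorem 1.6]{W}}]\label{thm:girth}
    Let $d \geq 2$ and $l \geq 0$ be integers, and let $H$ be a graph on at most $d(d-1)^l$ vertices whose odd girth exceeds $2l+1$. Then some hyperfinite $d$-regular Borel forest admits no Borel homomorphism to $H$.
\end{theorem}

\begin{cor}[{\cite[Corollary 1.7]{W}}]\label{cor:chromatic}
    For all $d \geq 3$ and $k \geq 1$, there are a finite graph $H$ with $\chi(H) = k$ and a hyperfinite $d$-regular Borel forest that admits no Borel homomorphism to $H$.
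\end{cor}

We prove the theorem in the following form, in which one forest serves for all $l$ and $H$. The argument in \cite{W} also yields this statement. What is new here is the forest and the proof.

\begin{theorem}\label{thm:main}
    For each $d \geq 2$ there is a hyperfinite $d$-regular Borel forest $G$ with the following property. For every $l \geq 0$, every Borel map from $V(G)$ to a set of size at most $d(d-1)^l$ takes the same value at some two vertices at distance exactly $2l+1$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:girth} from Theorem \ref{thm:main}]
    A Borel homomorphism from $G$ to $H$ would identify the ends of a path of length $2l+1$. The image of this path would be a closed walk of odd length $2l+1$, so $H$ would have an odd cycle of at most that length.
\end{proof}

All of the proofs mentioned above, and ours, follow the plan of Marks \cite{Marks, Marks_short}. Two players, Alice and Bob, label complementary parts of a tree, in one game for each color. Alice cannot win every game, since her strategies could be played against one another. So Bob wins some game, and playing two strategies for Bob against each other produces two vertices of the same color. The difficulty is to make the resulting labelings lie in a hyperfinite forest.

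In \cite{W}, which builds on \cite{hom_graph}, this is done by mapping the tree into a comeager part of an edge-labeled version of the graph $\mathbb{G}_0$ of \cite{KST}. The games then depend on a real parameter, and Bob must win at two suitably related parameters. Finding these takes a category argument in $\mathbb{G}_0$, together with the theorem that the set of parameters at which a player wins a Borel family of games has the Baire property (see \cite{hom_graph, KL}). In \cite{CJMST} the players instead build a witness to hyperfiniteness by finite extensions. The witness is a permutation of the group with a single orbit, and outcomes that are partial or have a nontrivial stabilizer need separate treatment.

We take the idea of building the witness by finite extensions from \cite{CJMST}. From \cite{W} we take the idea of giving Alice one of the $d(d-1)^l$ branches outside a ball and reflecting in the edge that leads to it. Our contribution is the rule of the game: the players label edges by natural numbers, and an edge that leaves the current finite subtree must get a new record label. Every outcome is then a vertex of a hyperfinite forest. Moreover, any opening of Bob's can be joined to its mirror image by one edge, much as the finite approximations to $\mathbb{G}_0$ are doubled. Hence one strategy for Bob is enough, and the games need no real parameter.

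The proof of Theorem \ref{thm:main} is in Section \ref{sec:main}. For completeness, Section \ref{sec:borsuk} deduces Corollary \ref{cor:chromatic}.

\section{Preliminaries}

\subsection{The tree and its edge labelings}\label{sec:tree}

Fix $d \geq 2$ and let $\Gamma = \langle a_0,\ldots,a_{d-1} \mid a_i^2 = 1 \rangle$. Its Cayley graph $T$ is the $d$-regular tree with vertex set $\Gamma$ and edge set $E = \{\{\gamma,\gamma a_i\} \mid \gamma \in \Gamma,\ i < d\}$. The group acts on $T$ by left multiplication, freely on vertices. It therefore acts on total and partial labelings $x$ of $E$ by
\[ (\gamma x)(e) = x(\gamma\inv e). \]

\begin{definition}
\
\begin{itemize}
    \item For $x \in \N^E$ and $n \in \N$, let $T(x,n)$ be the spanning subgraph of $T$ formed by the edges $e$ with $x(e) \leq n$.
    \item The \textit{reflection} in an edge $e = \{\delta, \delta a_i\}$ is the involution $\sigma_e = \delta a_i \delta\inv$.
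\end{itemize}
\end{definition}

The reflection $\sigma_e$ swaps the endpoints of $e$, and so it swaps the two components of $T - e$. If the endpoint of $e$ nearer to $1$ is at distance $l$ from $1$, then $\sigma_e$ is at distance $2l+1$ from $1$.

\subsection{Games}

We use the following theorem of Martin. See also \cite[Theorem 20.5]{Kechris}.

\begin{theorem}[\cite{Martin}]\label{thm:det}
    Suppose two players alternately choose elements of a countable set, subject to rules that always leave a legal move. If the set of infinite runs won by the first player is Borel, and the second player wins all other runs, then one of the players has a winning strategy.
\end{theorem}

\subsection{Chromatic numbers of Borsuk graphs}\label{sec:borsuk}

This subsection is needed only for Corollary \ref{cor:chromatic}, which calls for small graphs with large odd girth and large chromatic number. Schrijver graphs play this role in \cite{W}. We use the classical Borsuk graphs of Erd\H{o}s and Hajnal \cite{EH}. Recall the Lusternik--Schnirelmann theorem \cite[Theorem 2.1.1]{Matousek}: if $m+1$ closed sets cover the sphere $S^m$, then one of them contains two antipodal points.

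\begin{lemma}\label{lem:borsuk}
    Fix $m \geq 1$. For every $l \geq 0$ there is a graph with $O((2l+1)^m)$ vertices, odd girth greater than $2l+1$, and chromatic number at least $m+2$.
\end{lemma}

\begin{proof}
    Let $\epsilon = 1/(2l+1)$ and let $V$ be a maximal $\epsilon$-separated subset of $S^m$ in the geodesic metric. Comparing volumes gives $|V| = O(\epsilon^{-m})$. Join $u,v \in V$ when $\dist(u,-v) \leq 2\epsilon$.

    Given a closed walk $v_0,\ldots,v_j = v_0$ of odd length $j$, the sequence $v_0,-v_1,v_2,\ldots,-v_j$ goes from $v_0$ to $-v_0$ in steps of length at most $2\epsilon$. Thus $j \geq \pi/(2\epsilon) > 2l+1$. In particular there are no loops.

    If $V$ is colored with $m+1$ colors, the closed $\epsilon$-neighborhoods of the color classes cover $S^m$. One of these contains two antipodal points, and then its color class contains an edge.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:chromatic} from Theorem \ref{thm:girth}]
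    Apply Lemma \ref{lem:borsuk} with $m = k$. Since $d \geq 3$, the graph has at most $d(d-1)^l$ vertices when $l$ is large. Delete vertices one at a time until the chromatic number is $k$. The remaining graph satisfies the hypotheses of Theorem \ref{thm:girth}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We begin with the forest.

\begin{definition}
    Let $X$ be the set of $x \in \N^E$ such that $x$ has trivial stabilizer in $\Gamma$ and, for every $n$, all components of $T(x,n)$ are finite. This is a $\Gamma$-invariant Borel set. Let $G$ be the Borel graph on $X$ that joins $x$ to $a_i x$ for each $i < d$.
\end{definition}

\begin{claim}\label{c:forest}
    $G$ is a hyperfinite $d$-regular forest.
\end{claim}

\begin{proof}
    Each $x \in X$ has trivial stabilizer, so $\gamma \mapsto \gamma\inv x$ is an isomorphism from $T$ onto the component of $x$ in $G$. Let $G_n$ consist of the edges $\{y, a_i y\}$ of $G$ with $y(\{1,a_i\}) \leq n$. These Borel graphs increase to $G$. The isomorphism above identifies $T(x,n)$ with the restriction of $G_n$ to the component of $x$, so $G_n$ has finite components.
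\end{proof}

Now fix $l \geq 0$. Let $B$ be the ball of radius $l$ about $1$ in $T$, and let $C$ be the set of edges with exactly one endpoint in $B$. Then $|C| = d(d-1)^l$, so it suffices to consider a Borel map $c : X \to C$. We will find $e \in C$ and $x \in X$ with
\begin{equation}\label{eq:goal}
    c(x) = c(\sigma_e x) = e.
\end{equation}
This is enough, as $x$ and $\sigma_e x$ are at distance $2l+1$ in $G$.

\begin{definition}
\
\begin{itemize}
    \item A \textit{position} $p$ is a finite subtree of $T$ containing $B$, with its edges labeled by natural numbers. Its \textit{boundary} $\partial p$ is the set of edges of $T$ with exactly one endpoint in this subtree.
    \item Let $S \subseteq E$. An \textit{$S$-move} from $p$ is a position that extends $p$, adds only edges of $S$, and adds all edges of $S \cap \partial p$. The edges of $S \cap \partial p$ must receive distinct labels, each greater than every label of $p$. The labels of the other new edges are unrestricted.
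\end{itemize}
\end{definition}

For $e \in C$, let $A_e$ consist of $e$ and all edges that $e$ separates from $1$. The sets $A_e$ partition the edges outside $B$. In the game $\game(e)$, Bob opens with any position $p_0$ that has no edge in $A_e$. Alice and Bob then take turns, starting with Alice, to produce $p_1, p_2, \ldots$. Alice makes $A_e$-moves and Bob makes $(E \setminus A_e)$-moves. A legal move always exists, since a player may add just the required boundary edges. The \textit{outcome} of the run is $x = \bigcup_n p_n$.

\begin{claim}\label{c:outcome}
    Every outcome belongs to $X$.
\end{claim}

\begin{proof}
    The edges of $\partial p_n$ are all labeled during the next two moves, and their labels are distinct and greater than every label of $p_n$. Hence the positions exhaust $T$, and the largest label $M_n$ of $p_n$ (for $n \geq 1$) tends to infinity. Moreover, the subtree underlying $p_n$ is a component of $T(x,M_n)$. For any vertex $v$ and any $k$, the component of $v$ in $T(x,k)$ thus lies in $p_n$ for large $n$, and so it is finite.

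    Suppose $\gamma x = x$, and choose $n \geq 1$ so that $\gamma$ is a vertex of $p_n$. Then $\gamma$ is an automorphism of $T(x,M_n)$ that sends $1$ to a vertex in the same component, so it preserves that component. It therefore permutes $\partial p_n$. These edges have distinct labels, so $\gamma$ fixes each of them, along with its unique endpoint in $p_n$. Hence $\gamma = 1$.
\end{proof}

Bob wins $\game(e)$ if $c(x) = e$, and Alice wins otherwise. There are countably many positions and the outcome depends continuously on the run, so the game is determined by Theorem \ref{thm:det}.

\begin{claim}\label{c:alice}
    Bob has a winning strategy in $\game(e)$ for some $e \in C$.
\end{claim}

\begin{proof}
    Otherwise, for each $e \in C$ there is an Alice with a winning strategy in $\game(e)$. Start from $B$ with all edges labeled $0$, and let these Alices extend one common position, taking turns in a fixed cyclic order. Each of them regards the position she finds on her first turn as Bob's opening, and everything added between two of her turns as one move by Bob.

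    We check that the Alice for $e$ sees a legal run. The opening she finds has no edge in $A_e$. Between two of her turns there is exactly one $A_f$-move for each $f \in C \setminus \{e\}$. A boundary edge in $A_f$ stays on the boundary until that move, when it receives a label greater than all labels from earlier moves. So these moves together form an $(E \setminus A_e)$-move.

    All the runs have the same outcome $x \in X$, and every Alice wins. Thus $c(x) \neq e$ for all $e \in C$, which is absurd.
\end{proof}

Fix such an $e$ and a winning strategy $\beta$ for Bob, and write $\sigma = \sigma_e$.

\begin{claim}\label{c:bob}
    There is an $x$ such that both $x$ and $\sigma x$ are outcomes of runs that follow $\beta$.
\end{claim}

\begin{proof}
    Let $q$ be the opening prescribed by $\beta$. It lies on one side of $e$ and contains an endpoint of $e$. Join $q$ to its mirror image $\sigma q$ by the edge $e$, and give $e$ a label greater than every label of $q$. This is a position $r_0$ with $\sigma r_0 = r_0$. We make two observations.
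    \begin{enumerate}
        \item Since $A_e \cap \partial q = \{e\}$, both $r_0$ and any position extending it by edges of $A_e$ are legal replies to $q$ for Alice.
        \item The reflection $\sigma$ swaps $E \setminus A_e$ with $A_e \setminus \{e\}$, and $e$ is already labeled in $r_0$. So if $r$ extends $r_0$ and $r'$ is a legal move for Bob from $r$, then $\sigma r'$ is a legal move for Alice from $\sigma r$.
    \end{enumerate}
    Now define $r_1 \subseteq r_2 \subseteq \cdots$ by letting $\beta$ play in the following two runs at once.
    \[
    \begin{array}{l|cccccc}
         & \text{Bob} & \text{Alice} & \text{Bob} & \text{Alice} & \text{Bob} & \cdots \\ \hline
        \text{first run} & q & r_0 & r_1 & r_2 & r_3 & \cdots \\
        \text{second run} & q & \sigma r_1 & \sigma r_2 & \sigma r_3 & \sigma r_4 & \cdots
    \end{array}
    \]
    That is, $\beta$ chooses $r_1$ in the first run, then $\sigma r_2$ in the second, then $r_3$ in the first, and so on. Each choice is reflected and used as Alice's next move in the other run. Her first moves $r_0$ and $\sigma r_1$ are legal by (1), and all her later moves are legal by (2). The outcomes are $x = \bigcup_n r_n$ and $\sigma x$.
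\end{proof}

Since $\beta$ is winning, this $x$ satisfies \eqref{eq:goal}. Theorem \ref{thm:main} follows. \qed

\section{Further questions}

We first note that the case $l = 0$ of Theorem \ref{thm:girth}, taken in all degrees, formally implies the general case. Let $D = d(d-1)^l$, and let $F$ be a hyperfinite $D$-regular Borel forest with no Borel proper $D$-coloring. Replace each vertex $v$ of $F$ by a copy of $B$, and attach the $D$ edges at $v$ in place of the $D$ edges of $C$, using a Borel linear order on $V(F)$ to match them up. The result is a hyperfinite $d$-regular Borel forest in which the centers of neighboring copies are at distance $2l+1$. A Borel homomorphism from it to $H$, restricted to the centers, would properly color $F$ with at most $D$ colors.

This reduction leaves all the difficulty in the theorem of \cite{CJMST}, and we have not used it. It does show that the following question, raised by Greb\'ik and Vidny\'anszky \cite{GV} for Marks' original theorem, has the same answer for $l = 0$ as for general $l$.

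\begin{question}
    Can Theorem \ref{thm:girth} be proved without Borel determinacy?
\end{question}

Weilacher \cite{W} asks whether every hyperfinite $3$-regular Borel forest has Borel fractional chromatic number $2$. Our argument does not decide this, but the forest of Section \ref{sec:main} is a concrete test case.

\begin{question}
    What is the Borel fractional chromatic number of $G$ when $d = 3$?
\end{question}

\end{document}
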